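\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\cA}{\textsf{(A)}}
\newcommand{\cB}{\textsf{(B)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
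\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title[Cone structures with non-homogeneous fibers]{Local symmetry of torsion-free cone structures with non-homogeneous fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li proved that a torsion-free cone structure modeled on a highest weight variety is locally symmetric, with two families of exceptions. Their proof rests on the classification of irreducible holonomies. We remove the homogeneity of the model. For any projective submanifold with surjective second fundamental form and injective Spencer homomorphism, we show that every torsion-free VMRT-structure modeled on it is locally symmetric. The structure group need not be reductive, and no classification is used. The same holds for abstract cone structures under a condition on the Jacobi operator, which is automatic for the varieties satisfying the hypotheses of Hwang and Li.
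\end{abstract}

\keywords{G-structures, cone structures, minimal rational curves, second fundamental form}

\maketitle

\medskip
MSC2020: 53C10, 53C29, 14N05, 14J45

\bigskip
{\bf Convention}
\begin{itemize}
\item[1.] Manifolds, maps and connections are holomorphic. A general point is a point of a suitable dense Zariski-open subset.
\item[2.] A {\em projective submanifold} $Z\subset\BP V$ is always connected, of positive dimension, linearly nondegenerate and different from $\BP V$. Its affine cone is $\hZ\subset V$, and $\check Z:=\hZ\setminus 0$. The Lie algebra of the linear automorphism group $\Aut(\hZ)$ is
$$\aut(\hZ)=\{X\in\fgl(V)\mid Xy\in T_y\hZ\mbox{ for all }y\in\check Z\}.$$
\item[3.] The derivative of a map $F$ in the direction $w$ is written $\p_wF$ or $\rd F(w)$.
\end{itemize}

\section{Introduction}

Fix a projective submanifold $Z\subset\BP V$. A $Z$-isotrivial cone structure on a complex manifold $M$ is a submanifold $\sC\subset\BP TM$, submersive over $M$, whose fibers are projectively isomorphic to $Z\subset\BP V$. It amounts to a G-structure with group $\Aut(\hZ)$. We call it {\em torsion-free} if this G-structure has locally a torsion-free principal connection, and {\em locally symmetric} if the connection can be chosen with parallel curvature. The main examples are VMRT-structures, formed by the tangent directions of minimal rational curves on a projective manifold. The curves themselves give a characteristic conic connection. We refer to Sections 3 and 8 of \cite{HL} for these notions.

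Let $\p:\Hom(V,\aut(\hZ))\to\Hom(\wedge^2V,V)$ be the Spencer homomorphism, given by $\p\beta(u,v)=\beta(u)v-\beta(v)u$. Hwang and Li \cite{HL} consider three conditions on $Z$.
\begin{itemize}
\item[\textsf{(i)}] $H^0(Z,\sO(1))=V^*$.
\item[\textsf{(ii)}] The map $\aut(\hZ)\otimes V^*\to H^0(Z,TZ\otimes\sO(1))$ is onto.
\item[\textsf{(iii)}] The image of $\p$ contains every $\sigma\in\Hom(\wedge^2V,V)$ with $\sigma(y,T_y\hZ)\subset T_y\hZ$ for all $y\in\check Z$.
\end{itemize}
Under these conditions, a $Z$-isotrivial cone structure with a characteristic conic connection is torsion-free (Theorem 1.3 of \cite{HL}). To conclude that it is locally symmetric (Theorem 1.4 of \cite{HL}), they assume that $Z$ is a highest weight variety and apply the classification of Merkulov and Schwachh\"ofer \cite{MS}. Two families are excluded: the varieties for which $\p$ is not injective, and the subadjoint varieties. Liu \cite{Liu} has since found all highest weight varieties satisfying \textsf{(i)}--\textsf{(iii)}. Outside the two families, they are the adjoint varieties treated in \cite{HL}, the symplectic Grassmannian ${\rm Gr}_\omega(2,6)$ and $F_4/P_4$. The subadjoint case is studied by \v Cap and Neusser \cite{CN}.

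These results leave the non-homogeneous varieties untouched. For them $\Aut(\hZ)$ can be non-reductive and act reducibly, so that \cite{MS} does not apply. Our aim is to prove local symmetry without homogeneity. We use two conditions on $Z$.
\begin{itemize}
\item[\cA] The second fundamental form $\Sym^2T_zZ\to N_zZ$ is surjective at a general point $z\in Z$.
\item[\cB] The Spencer homomorphism $\p$ is injective.
\end{itemize}
Condition \cA\ holds whenever the secant variety of $Z$ has dimension at most $2\dim Z$ (see the remark after Lemma \ref{l.arc}). So it holds for every secant-defective $Z$ and every $Z$ with $2\dim Z\ge\dim\BP V$. By \cite{Liu}, it also holds for all the varieties satisfying the hypotheses of Theorem 1.4 of \cite{HL}. Condition \cB\ is the first of the two exclusions above. The projective submanifolds violating it were classified by Fu and Hwang \cite{FH12}.

If $R$ is the curvature of a principal connection and $y\in\widehat\sC_x$ is nonzero, the Jacobi operator $w\mapsto R(y,w)y$ induces an endomorphism of $T_y\widehat\sC_x/\C y$. We call a torsion-free connection {\em isotropic} if all these endomorphisms are scalars. This is the curvature form of the vanishing of the cubic torsion of \cite{HN}; compare \cite{CN}. Our main result is the following. Theorem \ref{t.main} is its algebraic form.

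\begin{theorem}\label{t.1}
Let $Z\subset\BP V$ be a projective submanifold satisfying \cA\ and \cB. Then every isotropic torsion-free principal connection on a $Z$-isotrivial cone structure has parallel curvature.
\end{theorem}

Isotropy is automatic for VMRT-structures. Thus we obtain the next result.

\begin{theorem}\label{t.2}
Let $Z\subset\BP V$ satisfy \cA\ and \cB. Let $X$ be a smooth projective variety with a family of minimal rational curves whose VMRT at a general point is projectively isomorphic to $Z\subset\BP V$. Assume that $Z$ satisfies \textsf{(i)}--\textsf{(iii)} or, more generally, that the VMRT-structure is torsion-free on a dense Zariski-open subset. Then it is locally symmetric there, hence locally homogeneous. If moreover $b_2(X)=1$, then $\Aut(X)$ has an open orbit.
\end{theorem}

Isotropy can also be forced by $Z$ alone. The {\em centroid} of $Z$ is the space of endomorphisms $\Phi$ of a general tangent space satisfying ${\rm II}(\Phi v,w)={\rm II}(v,\Phi w)$, where ${\rm II}$ is the second fundamental form. It is {\em trivial} if it consists of scalars.

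\begin{theorem}\label{t.3}
Let $Z\subset\BP V$ satisfy \cA\ and \cB\ and have trivial centroid. Then every torsion-free $Z$-isotrivial cone structure is locally symmetric. In particular, if $Z$ satisfies \textsf{(i)}--\textsf{(iii)}, then every $Z$-isotrivial cone structure with a characteristic conic connection is locally symmetric.
\end{theorem}

Theorem \ref{t.3} contains Theorem 1.4 of \cite{HL}; see Example \ref{ex.hw}. The word ``symmetric'' cannot be replaced by ``flat'' for non-homogeneous $Z$; see Example \ref{ex.segre}. Condition \cA\ cannot simply be omitted from Theorem \ref{t.1}, because the subadjoint varieties satisfy \cB\ and carry non-symmetric torsion-free connections with vanishing cubic torsion (\cite{MS}, \cite{CN}). Two questions remain open. We do not know whether isotropy can be dropped from Theorem \ref{t.1}. Nor do we know whether \cA\ can be weakened to the condition that the tangent lines of $Z$ span $\wedge^2V$.

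Here is an outline of the proof. The covariant derivative of the curvature produces many vector fields on $Z$, whose leading terms at a general point can be computed from the Bianchi identities. We show that they force $Z$ to coincide with its osculating quadratic model, which contradicts \cB. Section \ref{s.model} sets up the comparison with this model, using the Fubini forms of \cite{GH}. The link between such models and the kernel of $\p$ is due to Fu and Hwang \cite{FH18}. Section \ref{s.second} studies vector fields vanishing to second order. The induction there, through the variety of lines, follows an idea of Hwang and Mok \cite{HM05}, who proved the analogue of Proposition \ref{p.nil} (ii) for elements of ${\rm Ker}(\p)$. Section \ref{s.curv} contains the curvature computations, and Section \ref{s.proof} proves the algebraic theorem. The three theorems above are deduced in Section \ref{s.vmrt}.

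\section{The quadratic model at a general point}\label{s.model}

In Sections \ref{s.model}--\ref{s.proof}, $Z\subset\BP V$ is a projective submanifold satisfying \cA. We put $\fg=\aut(\hZ)$ and $p=\dim Z$, and $z\in\check Z$ is a general point.

\begin{notation}
A {\em splitting} is a decomposition $V=\C z\oplus T\oplus N$ with $\C z\oplus T=T_z\hZ$. The $T$-component of a vector $u$ is written $u_T$. Near $z$, the variety $\hZ$ is the cone over the graph
$$\varphi(v)=z+v+f(v),\qquad f(v)=\tfrac12v^2+F_3(v)+F_4(v)+\cdots\in N\qquad(v\in T).$$
Here $F_k$ has degree $k$, we write $v\cdot w\in N$ for the second fundamental form, and $v^2=v\cdot v$. By \cA, the vectors $v^2$ span $N$.

Let $E\in\fgl(V)$ act by $2,1,0$ on $\C z,T,N$. Let $\fgl_k$ be the $k$-eigenspace of $\ad E$, and let $X^k\in\fgl_k$ be the components of $X\in\fgl(V)$. We write elements of $\fgl_0$ as $D=(d_0,d_1,d_2)$, elements of $\fgl_1$ as $P=(\lambda,K)\in T^*\oplus\Hom(N,T)$, and elements of $\fgl_2$ as $\nu\in N^*$. For $w\in T$, define $A_w\in\fgl_{-1}$ by $A_wz=w$ and $A_wv=w\cdot v$. Then
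\begin{equation}\label{e.bracket}
[P,A_w]:\quad z\mapsto\lambda(w)z,\quad v\mapsto K(w\cdot v)-\lambda(v)w,\quad u\mapsto-w\cdot Ku
\end{equation}
for $v\in T$ and $u\in N$. The filtration $\fgl_{\ge k}$ does not depend on the splitting, and we identify its graded pieces for different splittings.
\end{notation}

Write $X\varphi(v)=a(v)z+b(v)+n(v)$ with $b(v)\in T$ and $n(v)\in N$. Then $X\in\fg$ if and only if
\begin{equation}\label{e.aut}
n(v)-a(v)f(v)-\rd_vf\bigl(b(v)-a(v)v\bigr)=0\quad\mbox{ for all }v\mbox{ near }0.
\end{equation}

\begin{definition}
The {\em quadratic model} $Z_0$ is the closure of the graph of $f=\frac12v^2$. Let $\delta(X)$ be the left side of \eqref{e.aut} computed for $Z_0$. It is an $N$-valued polynomial on $T$. Put $\fm={\rm Ker}(\delta)=\aut(\widehat Z_0)$ and $\fm_k=\fm\cap\fgl_k$.
\end{definition}

A direct computation gives $\fm_{-2}=0$, $\fm_{-1}=\{A_w\mid w\in T\}$ and
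\begin{equation}\label{e.delta}
\begin{gathered}
\delta(D)=\tfrac12(d_2+d_0)v^2-v\cdot d_1v,\qquad\delta(P)=\tfrac12\bigl(\lambda(v)v^2-v\cdot Kv^2\bigr),\\
\delta(\nu)=\tfrac14\nu(v^2)v^2.
\end{gathered}
\end{equation}
So $\fm=\fm_{-1}\oplus\fm_0\oplus\fm_1$ and $E\in\fm_0$. The $N$-valued polynomials on $T$ are the polynomial normal vector fields of $Z_0$ in our chart. Hence $\fm$ acts on them. This action, written $*$, satisfies $\delta([X,X'])=X*\delta(X')$ for $X\in\fm$, and
$$A_w*F=-\p_wF,\qquad D*F=(d_2-d_0)F-\rd F\bigl((d_1-d_0)v\bigr).$$
In particular, $E*F=(k-2)F$ if $F$ has degree $k$.

Let $X\in\fg$ with $Xz\equiv w\bmod\C z$. The terms of degree at most two in \eqref{e.aut} say that
\begin{equation}\label{e.low}
X^{-2}=0,\qquad X^{-1}=A_w,\qquad\delta(X^0)=\p_wF_3.
\end{equation}
If $F_3=0$, the terms of degree three and four say that
\begin{equation}\label{e.high}
\delta(X^1)=\p_wF_4,\qquad\delta(X^2)+X^0*F_4=\p_wF_5.
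\end{equation}
By changing the splitting we can add any element of $\delta(\fgl_1)$ to $F_3$. We can also add any element of $\delta(\fgl_2)$ to $F_4$ while keeping $F_3$.

Let $\fg_k\subset\fgl_k$ be the space of components $X^k$ of elements $X\in\fg\cap\fgl_{\ge k}$. By \eqref{e.aut}, $\fg_k\subset\fm_k$. Thus an element of $\fg\cap\fgl_{\ge1}$ is determined by its component in $\fg_1$. By \eqref{e.low} and \cA, an element $X\in\fg$ with $Xz=0$ and $XT\subset\C z$ lies in $\fgl_{\ge1}$.

\begin{lemma}\label{l.diff}
$[\fg_1,\fm_{-1}]\subset\fg_0$.
\end{lemma}

\begin{proof}
As $z$ is general, the spaces $\fg\cap\fgl_{\ge1}$ defined at nearby points form a vector bundle. Take a section $X(s)$ along $\varphi(sw)$. Choose $g(s)\in{\rm GL}(V)$ with $g(0)={\rm Id}$ which moves the flag $\C z\subset T_z\hZ$ to the flag at $\varphi(sw)$. Then $g'(0)\in A_w+\fgl_{\ge0}$ and $g(s)^{-1}X(s)g(s)\in\fgl_{\ge1}$. Hence $X'(0)\in\fg$ is congruent to $[A_w,X(0)^1]$ modulo $\fgl_{\ge1}$.
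\end{proof}

\begin{lemma}\label{l.model}
Condition \cB\ fails in each of the following cases.
\begin{itemize}
\item[(i)] $f=\frac12v^2$ for some splitting.
\item[(ii)] $E\in\fg_0$.
\item[(iii)] $\dim N\ge2$, $\fg z=T_z\hZ$, $F_3=0$ and $F_4\in\delta(\fgl_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $\fg=\fm$. Put $\beta(z)=E$, $\beta(w)=A_w$ and $\beta(N)=0$. Then $\p\beta=0$. In (ii), a lift of $E$ to $\fg$ is diagonalizable. For the splitting by its eigenspaces we have $E\in\fg$, and \eqref{e.aut} gives (i).

In (iii) we may assume $F_4=0$. By \eqref{e.high}, each $\p_wF_5$ lies in $\delta(\fgl_2)$. Euler's formula gives $F_5=\kappa(v)v^2$ for a cubic form $\kappa$, and then $\kappa(v)\,v\cdot w\in\C v^2$ for all $v,w$. If $\kappa\ne0$, the map $[v]\mapsto[v^2]$ is constant, contrary to $\dim N\ge2$. So $F_5=0$, and \eqref{e.low} and \eqref{e.high} give $\fg\subset\fm$. The orbit of $z$ under the connected group of $\fg$ is then open in both $\hZ$ and $\widehat Z_0$. This gives (i).
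\end{proof}

\begin{definition}
A {\em triple} is an $\mathfrak{sl}_2$-triple $(P,h,A_e)$ with $P=(\lambda,K)\in\fm_1$ and $h=[P,A_e]$. Its {\em degree} is $r=\lambda(e)$, so that $hz=rz$.
\end{definition}

\begin{lemma}\label{l.triple}
\begin{itemize}
\item[(i)] Let $\Theta\subset\fm_1$ be a subspace stable under $[\Theta,\fm_{-1}]$. If some element of $[\Theta,\fm_{-1}]$ is not nilpotent, there is a triple with $P\in\Theta$.
\item[(ii)] A triple has degree $1$ or $2$. We have $T=T_0\oplus T_1\oplus T_2$ and $N=N_0\oplus\cdots\oplus N_r$, where $h$ acts by $r-a$ on $T_a$ and by $-j$ on $N_j$. Moreover $e\in T_2$ and $T_a\cdot T_b\subset N_{a+b-r}$. If $r=2$, then $T_0=0$ and $N_2=\C e^2$.
\item[(iii)] If $P=(0,K)\in\fm_1$, then every $[P,A_w]$ is nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sum $\fs=\fm_{-1}\oplus[\Theta,\fm_{-1}]\oplus\Theta$ is a graded Lie algebra. If $\Theta$ lay in its radical, $[\Theta,\fm_{-1}]$ would consist of nilpotent endomorphisms. So a graded Levi factor of $\fs$ has a root vector of degree one, and this gives a triple.

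(ii) The vector $z$ is a highest weight vector with $A_ez\ne0$ and $A_e^3=0$, so $r\in\{1,2\}$. The space $\fm_{-1}$ is killed by $\ad A_e$ and by $(\ad P)^3$. Hence $\ad h$ has eigenvalues $0,-1,-2$ on it, which decomposes $T$. The space $N$ is killed by $A_e$, so its weights are nonpositive. They are at least $-r$, because $r$ is the largest weight of $V$. The rule for products follows from $v\cdot w=A_vA_wz$. If $r=2$, the space of weight $2$ lies in $P^2V\subset\C z$, which gives the last assertion.

(iii) Apply (i) to $\Theta=\{(\lambda,K)\in\fm_1\mid\lambda=0\}$. By (ii), no triple has $\lambda=0$.
\end{proof}

\section{Vector fields vanishing to second order}\label{s.second}

The smoothness of $Z$ enters through the next two statements.

\begin{lemma}\label{l.arc}
Assume that $w\mapsto v\cdot w$ is not injective for general $v\in T$. Then for general $v$ there is an arc $y(s)$ in $\check Z$ with $y(0)=z$, $y'(0)=v$ and $y(s)\in T_z\hZ+\C v^2$. Moreover $F_3(v)\in v\cdot T$.
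\end{lemma}

\begin{proof}
Let $k=\dim(v\cdot T)<p$. The tangent variety of $Z$ has dimension $p+k<2p$. By the theorem of Fulton and Hansen \cite{FuH}, it equals the secant variety unless the two have dimensions $2p$ and $2p+1$. So they are equal, and by Terracini's lemma the image of $\hZ$ in $V/T_z\hZ$ has dimension $k$. The map $g(s,v)=f(sv)/s^2$ takes values in the closure of this image, and $g(0,\cdot)$ already has rank $k$. By the constant rank theorem, there is an arc $v(s)$ with $v(0)=v$ and $g(s,v(s))=\frac12v^2$. Put $y(s)=\varphi(sv(s))$. Differentiating $g(s,v(s))$ gives $F_3(v)+v\cdot v'(0)=0$.
\end{proof}

We remark that the same dimension count applies to any projective submanifold whose secant variety has dimension at most $2p$. It shows that the vectors $v^2$ are dense in the image of $\hZ$ in $V/T_z\hZ$. This proves \cA\ for such a submanifold.

\begin{proposition}\label{p.nil}
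\begin{itemize}
\item[(i)] Let $P=(0,K)\in\fm_1$ satisfy $[P,\fm_{-1}]\subset\fg_0$. Suppose that for general $v\in T$ there is a line $L\subset Z$ through $[z]$ with $v\in T_y\hZ$ for all $y\in\check L$. Then $K=0$.
\item[(ii)] An element $(\lambda,K)\in\fg_1$ with $\lambda=0$ is zero.
\end{itemize}
\end{proposition}

\begin{proof}
We prove both parts by induction on $p$. In both cases $v\cdot Kv^2=0$ by \eqref{e.delta}. This gives $K=0$ when $p=1$.

(i) The lines through the general point $[z]$ are free. So their directions form a smooth closed subvariety of $\BP T$ (see \cite{Hw01}). Its affine tangent space at a line $L$ consists of the $v\in T$ which lie in $T_y\hZ$ for all $y\in\check L$. By hypothesis, some component $C$ has tangent variety $\BP T$. Since $\alpha^2=0$ for $\alpha\in\widehat C$, we have $C\neq\BP T$. Thus $C$ is a projective submanifold of dimension less than $p$, and it satisfies \cA\ because its tangent variety is $\BP T$.

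Put $\Psi(w,v)=K(w\cdot v)$. By \eqref{e.bracket}, $\Psi(w,\cdot)$ is the action of $[P,A_w]\in\fg_0$ on the tangent space of $Z$. So it lies in $\aut(\widehat C)$. For $\alpha\in\check C$, the symmetry of $\Psi$ gives $\Psi(\alpha,T)\subset T_\alpha\widehat C$. Differentiating $\Psi(\alpha,\alpha)=0$ gives $\Psi(\alpha,T_\alpha\widehat C)=0$. By (ii) for $C$, we get $\Psi(\alpha,\cdot)=0$ for general $\alpha$. As $C$ is nondegenerate, $\Psi=0$ and $K=0$.

(ii) A lift $X\in\fg\cap\fgl_{\ge1}$ of $(0,K)$ kills $T_z\hZ$ and has image in $T_z\hZ$. So $X^2=0$ as an endomorphism. Suppose $K\ne0$, let $v$ be general and put $\gamma=X(v^2)\notin\C z$. As $v\cdot Kv^2=0$, Lemma \ref{l.arc} applies. Along its arc, $Xy(s)$ is a nonzero multiple of $\gamma$ for small $s\ne0$. Applying $\exp(tX)$, we find that $y(s)+t\gamma\in\hZ$ for all $t$. Differentiating at $s=0$ gives $v\in T_{z+t\gamma}\hZ$. Now Lemma \ref{l.diff} and (i) give $K=0$, a contradiction.
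\end{proof}

\begin{lemma}\label{l.deg2}
Let $P=(\lambda,K)\in\fg_1$ and $e\in T$. Assume that $\lambda(e)=2$, that $Ke^2=2e$, and that $\lambda(v)=\xi(e\cdot v)$ for some $\xi\in N^*$. Then $(P,[P,A_e],A_e)$ is a triple of degree two, and for all $v\in T$
\begin{equation}\label{e.pol}
2e\cdot K(e\cdot v)=2e\cdot v+\lambda(v)e^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=[P,A_e]$. By \eqref{e.bracket}, $hz=2z$ and $he=0$, so $[h,A_e]=-2A_e$. The derivative of $\delta(P)=0$ at $e$ in the direction $v$ is \eqref{e.pol}. Applying $\xi$ gives $\lambda(K(e\cdot v))=2\lambda(v)$, that is, $\lambda(hv)=0$. Hence $[h,P]-2P$ has zero component in $T^*$. It lies in $\fg_1$ by Lemma \ref{l.diff}, so it vanishes by Proposition \ref{p.nil} (ii).
\end{proof}

We now give two more ways to contradict \cB.

\begin{proposition}\label{p.F4}
Assume that $\dim N\ge2$, $\fg z=T_z\hZ$ and $F_3=0$. Then \cB\ fails in each of the following cases.
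\begin{itemize}
\item[(i)] There is a triple of degree two with $h\in\fg_0$.
\item[(ii)] There is $P=(\lambda,K)\in\fm_1$ with $\lambda\ne0$ such that $[P,A_w]-\frac32\lambda(w)E\in\fg_0$ for all $w\in T$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l.model} (iii), it is enough to show that $F_4=0$ for a suitable splitting with $F_3=0$. By \eqref{e.high},
\begin{equation}\label{e.F4}
\p_wF_4\in\delta(\fgl_1)\mbox{ for all }w\in T,\qquad\fg_0*F_4\subset\delta(\fgl_2).
\end{equation}
The first inclusion implies that $F_4(v)\in v\cdot T$ for each $v$.

(i) The operator $h$ is semisimple. After adding an element of $\delta(\fgl_2)$, we may assume $h*F_4=0$. By Lemma \ref{l.triple} (ii), $F_4$ then lies in $\Sym^4T_1^*\otimes N_2$. But $v\cdot T\subset N_0\oplus N_1$ for $v\in T_1$. So $F_4=0$.

(ii) Let $\Theta$ be the space of all $(\lambda,K)\in\fm_1$ satisfying the stated inclusion for every $w$. It is stable under $\fg_0+\C E$, which contains $[\Theta,\fm_{-1}]$. By Lemma \ref{l.triple} (i), we may assume that $P$ belongs to a triple $(P,h,A_e)$, of degree $r$. Since $E*F_4=2F_4$, we can arrange that $h*F_4=3rF_4$.

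Put $G=P*F_4$. By \eqref{e.F4},
$$\p_wG=[P,A_w]*F_4+P*\p_wF_4=3\lambda(w)F_4+\delta(\nu_w)$$
with $\nu_w\in\fgl_2$. The tensor $w\mapsto\nu_w$ has $h$-weight $3r+2$. The weights of $\fm_{-1}^*\otimes\fgl_2$ are at most $2+2r$, so $\nu_w=0$. Thus $\rd G=3F_4\lambda$, and $F_4=\lambda(v)^4u$ for some $u\in N$. Suppose $u\ne0$. Then $u\in N_j$ with $8-j-r=3r$, which forces $r=2$ and $j=0$. But $F_4(e)\in e\cdot T\subset N_1\oplus N_2$. This contradiction shows that $F_4=0$.
\end{proof}

\begin{proposition}\label{p.two}
Let $(P_i,h_i,A_{e_i})$, $i=1,2$, be triples of degree two with $P_i=(\lambda_i,K_i)\in\fg_1$. Assume that $[h_i,P_j]=P_j$ and $[h_i,A_{e_j}]=-A_{e_j}$ for $i\ne j$. Then \cB\ fails.
\end{proposition}

\begin{proof}
The elements $h_1,h_2\in\fg_0$ commute. Refine Lemma \ref{l.triple} (ii) to simultaneous eigenspaces $T_{ab}$, with $a,b\in\{1,2\}$, and $N_{ij}$. The space $N_{2\bullet}$ is spanned by $e_1^2\in N_{20}$, and $N_{\bullet2}$ is spanned by $e_2^2\in N_{02}$. So $N_{ij}=0$ for $i+j>2$.

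We claim that $t\in T_{2\bullet}$ and $t\cdot T_{2\bullet}=0$ imply $t=0$. Indeed, $t$ has $h_1$-weight zero and is killed by $A_{e_1}$, so $P_1t=0$. The element $P'=[P_1,[P_1,A_t]]\in\fg_1$ therefore sends $v\in T$ to $P_1P_1(t\cdot v)$. This vanishes, because $t\cdot v$ has no component of weight $-2$. So $P'=0$ by Proposition \ref{p.nil} (ii). As $A_t$ has weight $-2$ for $\ad h_1$, we get $t=0$. Since $T_{22}\cdot T_{2\bullet}=0$, the claim gives $T_{22}=0$.

Put $h=h_1+h_2$. Then $4-h$ has eigenvalue $0$ on $\C z$, eigenvalue $2$ on $T_{11}$, eigenvalue $3$ on $T_{21}\oplus T_{12}$, and eigenvalues in $\{4,5,6\}$ on $N$. Take a semisimple lift of $h$ to $\fg$, and use the splitting given by its eigenspaces. Then $h\in\fg$, and \eqref{e.aut} gives $h*F_k=0$. Hence $F_k=0$ for $k\ge4$, and $F_3$ depends only on the $T_{11}$-component of $v$.

An element $D\in\fg_0$ commuting with $h$ has a lift commuting with $h$. This lift is block diagonal, so $D\in\fg$ and $D*F_3=0$. Taking $D=h_1$ and $D=h_2$ shows that $F_3$ has values in $N_{11}$. Next take $D=[P_2,A_t]$ with $t\in T_{21}$. It has weights $(-1,1)$ for $(\ad h_1,\ad h_2)$. So it kills $z$, maps $T$ into $T_{21}$, and commutes with $h$. By \eqref{e.bracket}, the equation $D*F_3=0$ reads $t\cdot K_2F_3(v)=0$. Since $K_2N_{11}\subset T_{21}$, the claim gives $K_2F_3=0$. Finally, $P_2$ is injective on vectors of $h_2$-weight $-1$. So $F_3=0$, and Lemma \ref{l.model} (i) applies.
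\end{proof}

\section{Isotropic formal curvature maps}\label{s.curv}

From now until the end of Section \ref{s.proof}, we assume $\dim N\ge2$. By \cA, this implies $p\ge2$.

\begin{definition}\label{d.K0}
Let $\BK(\fg)$ be the space of $R\in\Hom(\wedge^2V,\fg)$ satisfying the first Bianchi identity. Let $\BK_0\subset\BK(\fg)$ consist of those $R$ for which there are a function $c$ and a $1$-form $\tau$ on $\check Z$ with
\begin{equation}\label{e.iso}
R(y,w)y=c(y)w+\tau(w)y\quad\mbox{ for all }y\in\check Z,\ w\in T_y\hZ.
\end{equation}
Let $\BK_0^1$ be the space of $S\in\Hom(V,\BK_0)$, written $S(u;x,y)$, satisfying the second Bianchi identity $S(u;x,y)+S(x;y,u)+S(y;u,x)=0$. These definitions make sense for any $Z$.
\end{definition}

For $R\in\BK_0$, define $1$-forms $\lambda=\frac13(2\,\rd c+\tau)$ and $\mu=\frac13(\rd c-\tau)$ on $\check Z$. Then
$$\rd c=\lambda+\mu,\qquad\tau=\lambda-2\mu,$$
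and both $\lambda$ and $\mu$ take the value $c(y)$ on the vector $y\in T_y\hZ$. At $z$, put $Ju=R(z,u)z\in T_z\hZ$, and write $Ju=\nu(u)z+Ku$ for $u\in N$. This defines $P=(\lambda|_T,K)\in\fgl_1$. Unless another point is named, $c,\tau,\lambda,\mu$ are evaluated at $z$. We use the first Bianchi identity in the form
\begin{equation}\label{e.B}
R(z,u)u'-R(z,u')u=-R(u,u')z.
\end{equation}
For $v\in T$, we expand along the arc $y(s)=\varphi(sv)$:
$$c(y(s))=\gamma_0+\gamma_1s+\gamma_2s^2+\cdots,\qquad\tau(y'(s))=\tau_0+\tau_1s+\cdots.$$
Both $\gamma_2$ and $\tau_1$ are quadratic forms in $v$.

\begin{lemma}\label{l.R}
Let $R\in\BK_0$ and $v,w\in T$.
\begin{itemize}
\item[(i)] $R(v,w)z\equiv\mu(v)w-\mu(w)v\bmod\C z$. If $c$ and $\tau$ vanish identically, then $R(z,w)v=-J(v\cdot w)$.
\item[(ii)] $R(z,w)^{-1}=cA_w$ and $R(z,w)^0=(\lambda-\mu)(w)E-[P,A_w]$.
\item[(iii)] $\delta(P)=-cF_3$. In particular, $P\in\fm_1$ if $c=0$ or $F_3=0$.
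\item[(iv)] If $c\ne0$, then $\fg z=T_z\hZ$, and there is a splitting with $P=0$ and $F_3=0$.
\item[(v)] $\frac32\bigl(R(z,v^2)v\bigr)_T+3KF_3(v)=(\gamma_2+\tau_1)v$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{e.iso} to $y=\varphi(sv)$ and the vector field $\p_w\varphi$, and differentiate:
\begin{equation}\label{e.first}
R(v,w)z+J(v\cdot w)+R(z,w)v\equiv c\,v\cdot w+\rd c(v)w+\tau(w)v\mod\C z.
\end{equation}
This is an equality if $c$ and $\tau$ vanish identically. By \eqref{e.B}, subtracting the same relation with $v,w$ exchanged gives $3R(v,w)z$ on the left. This proves (i). Substituting (i) in \eqref{e.first} gives
$$\bigl(R(z,w)v\bigr)_T=-K(v\cdot w)+\lambda(v)w+(\lambda-\mu)(w)v.$$
For $u\in N$, \eqref{e.B} and \eqref{e.low} give $R(z,w)u\equiv R(z,u)w\equiv w\cdot Ku$ modulo $T_z\hZ$. Together with $R(z,w)z=cw+(\lambda-2\mu)(w)z$ and \eqref{e.bracket}, this proves (ii).

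By (ii) and \eqref{e.low}, $c\,\p_wF_3=-\delta([P,A_w])=-\p_w\delta(P)$. This proves (iii). For (iv), take $T={\rm Ker}(\lambda)$ and choose $N$ with $JN\subset\C z$. This is possible because $J$ acts on $T_z\hZ/\C z$ as the nonzero scalar $c$.

For (v), put $n=v^2$. Along $y(s)=\varphi(sv)$,
$$y\wedge y'=z\wedge v+s\,z\wedge n+s^2\bigl(3z\wedge F_3(v)+\tfrac12v\wedge n\bigr)+\cdots.$$
The coefficient of $s^2$ in $R(y,y')y$ is
$$\tfrac12R(z,v)n+R(z,n)v+3JF_3(v)+\tfrac12R(v,n)z=\tfrac32R(z,n)v+3JF_3(v),$$
by \eqref{e.B}. Compare its $T$-component with that given by \eqref{e.iso}.
\end{proof}

\begin{notation}
Fix $S\in\BK_0^1$. For $u\in V$, the objects attached to $S(u;\cdot,\cdot)\in\BK_0$ are written $c_u,\tau_u,\lambda_u,\mu_u,J_u,K_u,P_u$. They are linear in $u$. We put $Y_u=S(z;z,u)\in\fg$. The symbols $\nu$, $\gamma_i$, $\tau_0$, $\tau_1$ refer to $R=S(z;\cdot,\cdot)$.
\end{notation}

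The two Bianchi identities give, for $u,u'\in V$,
\begin{equation}\label{e.BB}
S(z;u,u')z=J_uu'-J_{u'}u=Y_{u'}u-Y_uu'.
\end{equation}
For $u,u'\in T$, compare the first equality with Lemma \ref{l.R} (i). As $p\ge2$, we obtain
\begin{equation}\label{e.mu}
\mu_z(w)=c_w\quad\mbox{ for all }w\in T_z\hZ.
\end{equation}
The following identity is the main use of the second Bianchi identity.

\begin{proposition}\label{p.key}
Assume that one of the following holds at $z$.
\begin{itemize}
\item[(a)] $P_z=0$ and $F_3=0$.
\item[(b)] $c_z=0$ and $\lambda_z=\mu_z=0$.
\end{itemize}
Then for all $v\in T$, with $n=v^2$,
\begin{equation}\label{e.key}
\rd_vF_3(K_zn)+2v\cdot K_zF_3(v)-4c_zF_4(v)=\bigl(c_n+\tfrac12\nu(n)\bigr)n.
\end{equation}
\end{proposition}

\begin{proof}
Write $Y_vz=a_0z+c_zv$. Let $a_1z$ and $b_1$ be the components of $Y_vv$ in $\C z$ and $T$, and put $b_2=(Y_vn)_T$. By Lemma \ref{l.R} (ii), the $N$-component of $Y_vF_3(v)$ is $v\cdot K_zF_3(v)$. So the coefficient of $s^3$ in \eqref{e.aut}, for $X=Y_v$ at the point $sv$, gives
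\begin{equation}\label{e.third}
v\cdot K_zF_3(v)+\tfrac12a_1n+2a_0F_3(v)-\tfrac12v\cdot b_2-\rd_vF_3(b_1)-4c_zF_4(v)=0.
\end{equation}
In both cases, $a_0F_3(v)=0$ and $\rd_vF_3(b_1)=-\rd_vF_3(K_zn)$. The coefficient of $s$ in \eqref{e.iso} along $\varphi(sv)$ gives $a_1=\tau_1-\nu(n)$. By \eqref{e.BB} and Lemma \ref{l.R} (v),
$$b_2=\tfrac23(\gamma_2+\tau_1)v-2K_zF_3(v)-K_vn+c_nv.$$
In case (b) we have $c_v=0$ by \eqref{e.mu}. So $P_v\in\fm_1$ in both cases, and $v\cdot K_vn=\lambda_v(v)n$.

Finally, \eqref{e.mu} holds at each point $y(s)=\varphi(sv)$ for the vector $y'(s)$. Its derivative at $s=0$ is
$$\mu_v(v)+\tfrac13(2\gamma_2-\tau_1)=c_n+\lambda_v(v)+\mu_v(v).$$
Substituting these formulas in \eqref{e.third} gives \eqref{e.key}.
\end{proof}

\section{Vanishing of the derivative of the curvature}\label{s.proof}

\begin{theorem}\label{t.main}
If a projective submanifold $Z\subset\BP V$ satisfies \cA\ and \cB, then $\BK_0^1=0$.
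\end{theorem}

First let $Z$ be a hypersurface. A quadric violates \cB\ by Lemma \ref{l.model} (i). A smooth hypersurface of degree at least three has $\fg=\C\,{\rm Id}$, and then $\BK(\fg)=0$. So we may assume $\dim N\ge2$.

Assume \cB, fix $S\in\BK_0^1$, and take $z$ general with respect to $S$. Each identity proved below at $z$ then holds at all nearby points and can be differentiated. We show in several lemmata that the invariants of $S$ vanish one after another.

\begin{lemma}\label{l.1}
$c_z=0$, $\lambda_z=\mu_z=0$, and $c_w=0$ for all $w\in T_z\hZ$.
\end{lemma}

\begin{proof}
Suppose $c_z\ne0$, and use the splitting of Lemma \ref{l.R} (iv). Then \eqref{e.key} gives $F_4\in\delta(\fgl_2)$, which contradicts Lemma \ref{l.model} (iii). So $c_z=0$. Differentiating along $w\in T$ gives $c_w+\rd c_z(w)=0$. By \eqref{e.mu}, this says $\lambda_z=-2\mu_z$.

Suppose $\mu_z\ne0$. Then $c_w\ne0$ for some $w$, so $\fg z=T_z\hZ$ and we may assume $F_3=0$. By Lemma \ref{l.R}, $P_z\in\fm_1$ and $Y_w^0=\frac32\lambda_z(w)E-[P_z,A_w]\in\fg_0$ for all $w\in T$. This contradicts Proposition \ref{p.F4} (ii). The last assertion now follows from \eqref{e.mu}.
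\end{proof}

\begin{lemma}\label{l.2}
$K_z=0$.
\end{lemma}

\begin{proof}
Write $K=K_z$. By Lemmas \ref{l.R} and \ref{l.1}, $P_z=(0,K)\in\fm_1$ and $[P_z,\fm_{-1}]\subset\fg_0$. Suppose $K\ne0$. Fix a general $v\in T$ and put $n=v^2$ and $\alpha=Kn\ne0$. The identity $v\cdot Kv^2=0$ and its derivative along $\alpha$ give
$$v\cdot\alpha=0,\qquad\alpha^2=0.$$
In particular, $v^2$ has zero derivative along $\alpha$ at this $v$. By Lemma \ref{l.arc}, $F_3(v)\in v\cdot T$. So we can change $N$ to get $F_3(v)=0$ for this one vector. Then \eqref{e.key} gives $\rd_vF_3(\alpha)\in\C n$. The derivative of \eqref{e.key} along $\alpha$ gives
\begin{equation}\label{e.aa}
\rd_v^2F_3(\alpha,\alpha)=-2v\cdot K\,\rd_vF_3(\alpha)=0.
\end{equation}

Consider $X=Y_n\in\fg$. We have $Xz\equiv\alpha\bmod\C z$, so $Xv$ and $X\alpha$ lie in $T_z\hZ$ by \eqref{e.low}. Lemma \ref{l.R} (v) and its derivative along $\alpha$ give
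$$(Xv)_T\in\C v,\qquad(X\alpha)_T\in\C v+\C\alpha.$$
Now keep $X$ fixed, and differentiate the identity $\delta(X^0)=\p_\alpha F_3$ at $v$ along $\alpha$. By \eqref{e.delta} and \eqref{e.aa}, we get $v\cdot(X\alpha)_T=0$. Since $v^2\ne0$, this means $(X\alpha)_T\in\C\alpha$.

Thus $X$ preserves both $\langle z,\alpha\rangle$ and $\langle z,\alpha,v\rangle\subset T_z\hZ$. The orbit of $[z]$ under $\exp(\C X)$ is dense in the line $\BP\langle z,\alpha\rangle$. So this line lies in $Z$, and $v$ is tangent to $\hZ$ along it. Proposition \ref{p.nil} (i) gives $K=0$, a contradiction.
\end{proof}

Extend $\nu$ by zero on $T_z\hZ$. By the two lemmata, $S(y;y,u)y=\nu_y(u)y$ for all $y\in\check Z$ near $z$, where $\nu_y\in V^*$ and $\nu_z=\nu$. Differentiating along $w\in T$ and using \eqref{e.BB} twice, we obtain
\begin{equation}\label{e.star}
3J_wu-2J_uw+Y_wu=\nu(u)w+(\p_w\nu)(u)z\qquad(u\in V).
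\end{equation}

\begin{lemma}\label{l.3}
$c_u=0$ for all $u\in V$. Moreover $\nu=0$, and $Y_w=0$ for all $w\in T_z\hZ$.
\end{lemma}

\begin{proof}
Let $w\in T$. By Lemma \ref{l.R} (ii), $Y_w\in\fgl_{\ge1}$. Put $P'_w=Y_w^1\in\fg_1$. As $c_w=0$, we also have $P_w\in\fm_1$. By the $T$-component of \eqref{e.star}, the element $3P_w+P'_w\in\fm_1$ sends $u\in N$ to $\rho(u)w$, where $\rho(u)=\nu(u)+2c_u$. So \eqref{e.delta} gives $\rho(v^2)\,v\cdot w\in\C v^2$ for all $v,w$. Since $\dim N\ge2$, we get $\rho=0$. Using \eqref{e.delta} again,
$$P'_w=-3P_w,\qquad\nu(u)=-2c_u.$$
In particular $P_w\in\fg_1$. By Lemmas \ref{l.diff} and \ref{l.R} (ii), $(\lambda_w-\mu_w)(v)E\in\fg_0$. Hence $\lambda_w=\mu_w$ by Lemma \ref{l.model} (ii). Differentiating the identity $c_w=0$ for tangent vectors $w$ gives $c_{v\cdot w}+\rd c_w(v)=0$. Therefore
$$\lambda_w(v)=-\tfrac12c_{v\cdot w}.$$

Suppose that $c_u\ne0$ for some $u\in N$. Then $\fg z=T_z\hZ$, and we may assume $F_3=0$. Choose $e\in T$ with $\lambda_e(e)=2$, and put $n=e^2$. Lemma \ref{l.R} (v) gives $(Y_ne)_T\in\C e$. Then \eqref{e.BB} gives $(Y_en)_T+K_en\in\C e$. As $(Y_en)_T=-3K_en$, we have $K_en\in\C e$, and $\delta(P_e)=0$ forces $K_en=2e$. By Lemma \ref{l.deg2}, $P_e$ belongs to a triple of degree two, whose element $h$ lies in $\fg_0$. This contradicts Proposition \ref{p.F4} (i).

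So $c_u=0$ for all $u$. It follows that $\nu=0$ and $\lambda_w=0$. Proposition \ref{p.nil} (ii) gives $P'_w=0$, that is, $Y_w=0$.
\end{proof}

\begin{lemma}\label{l.4}
$\tau_u=0$ and $Y_u=0$ for all $u\in V$.
\end{lemma}

\begin{proof}
The functions $c_u$ now vanish identically, so $\mu_u=-\lambda_u$ and $\tau_u=3\lambda_u$. For $w\in T$, \eqref{e.star} gives $J_wu=2\lambda_u(w)z$. Then \eqref{e.BB} gives $Y_uw=-\lambda_u(w)z$. Also $Y_uz=0$. So $Y_u\in\fgl_{\ge1}$, and the component of $P'_u:=Y_u^1\in\fg_1$ in $T^*$ is $-\lambda_u$. By Lemmas \ref{l.diff} and \ref{l.R} (ii),
$$2\lambda_u(w)E-[P_u+P'_u,A_w]\in\fg_0.$$
The bracket is nilpotent by Lemma \ref{l.triple} (iii), and it commutes with $E$. Since $\fg_0$ is an algebraic Lie algebra, it contains the semisimple part $2\lambda_u(w)E$. Lemma \ref{l.model} (ii) gives $\lambda_u=0$, and then Proposition \ref{p.nil} (ii) gives $Y_u=0$.
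\end{proof}

By Lemma \ref{l.4} and \eqref{e.BB}, $J(u,u'):=J_uu'$ is symmetric in $u,u'$. It vanishes when one argument lies in $T_z\hZ$. Let $v\in T$ and $n=v^2$. The coefficients of $s$ and $s^2$ in the identity $S(y;y,u)=0$ along $y=\varphi(sv)$ are
$$S(v;z,u)+S(z;v,u)=0,\qquad S(n;z,u)+2S(v;v,u)+S(z;n,u)=0.$$
The first of these and the second Bianchi identity give $2S(z;w,u)=-S(u;z,w)$ for $w\in T$. Substituting in the second with $u=w$, we get
\begin{equation}\label{e.vvw}
S(v;v,w)=-\tfrac34S(v^2;z,w)\qquad(v,w\in T).
\end{equation}

\begin{lemma}\label{l.5}
$J(u,u')=b(u,u')z$ for a symmetric bilinear form $b$ on $N$.
\end{lemma}

\begin{proof}
By \eqref{e.vvw} and Lemma \ref{l.R} (i),
$$\alpha(v,w):=S(v;v,w)w=\tfrac34J(v^2,w^2)\in T_z\hZ.$$
Since $P_u=(0,K_u)\in\fm_1$ for all $u$, and $J$ is symmetric, we have $v\cdot\alpha_T=w\cdot\alpha_T=0$. The same is true at every $y\in\check Z$ near $z$ and for all $v,w\in T_y\hZ$. The point is that $\alpha(v,w)$ does not depend on $y$. So the vector field $(\alpha(v,w),0,0)$ on $V\times V\times V$ is tangent to the manifold
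$$\{(y,v,w)\mid y\in\check Z,\ v,w\in T_y\hZ\}.$$
Its integral curves show that $z+s\alpha(v,w)\in\hZ$, and that $v$ is tangent to $\hZ$ along this line.

Suppose $K_u\ne0$ for some $u\in N$. Then $\alpha(v,w)\notin\C z$ for general $v,w$. Also $[P_u,\fm_{-1}]\subset\fg_0$ by Lemma \ref{l.R} (ii). Proposition \ref{p.nil} (i) gives $K_u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemmas \ref{l.R} and \ref{l.5}, $S(u;z,w)\in\fgl_{\ge1}$ for $u\in V$ and $w\in T$. Write $P(u,w)=(\lambda(u,w),K(u,w))\in\fg_1$ for its component of degree one. Extend $b$ by zero on $T_z\hZ$. By Lemma \ref{l.R} (i),
$$\lambda(u,w)(v)=-b(u,w\cdot v).$$

Suppose first that $b=0$. By Proposition \ref{p.nil} (ii), each $R=S(u;\cdot,\cdot)$ satisfies $R(y,T_y\hZ)=0$ for $y$ near $z$. Differentiating $R(\varphi,\p_v\varphi)=0$ along $v$ gives $R(z,v^2)=0$. So $R(z,V)=0$ by \cA. As $Z$ is nondegenerate, $S=0$.

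It remains to exclude $b\ne0$. Let $R=S(u;\cdot,\cdot)$ and $n=v^2$. Lemma \ref{l.R} (v) gives $(R(z,n)v)_T=0$. The vector $R(y,n)y$ is a multiple of $y$ for all $y$ near $z$. Differentiating along $v$ gives $R(v,n)z+R(z,n)v\equiv b(u,n)v\bmod\C z$. With \eqref{e.B}, this yields
\begin{equation}\label{e.Kuv}
K(u,v)v^2=-b(u,v^2)v.
\end{equation}
Putting $w=v$ in \eqref{e.vvw} and then polarizing, we also have
\begin{equation}\label{e.Puv}
P(v^2,v)=0,\qquad P(v^2,w)=-2P(v\cdot w,v).
\end{equation}

Choose $e_1,e_2\in T$ with $b(e_1^2,e_2^2)=-2$. Put
$$P_1=(\lambda_1,K_1)=P(e_2^2,e_1),\qquad P_2=(\lambda_2,K_2)=P(e_1^2,e_2).$$
By \eqref{e.Kuv} and Lemma \ref{l.deg2}, they give triples $(P_i,h_i,A_{e_i})$ of degree two. By \eqref{e.Puv},
$$b(e_i^2,e_i\cdot T)=0,\qquad\lambda_1(e_2)=\lambda_2(e_1)=0,\qquad\lambda_2(v)=2b(e_1\cdot e_2,e_1\cdot v).$$
Take $u=e_2^2$ in \eqref{e.Kuv} and differentiate at $v=e_1$ along $e_2$. This gives $K_1(e_1\cdot e_2)=e_2$. So $h_1e_2=e_2$, that is, $[h_1,A_{e_2}]=-A_{e_2}$.

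Next apply $b(e_1\cdot e_2,\cdot)$ to \eqref{e.pol} for the first triple. This gives $\lambda_2(K_1(e_1\cdot v))=\lambda_2(v)$, that is, $\lambda_2(h_1v)=\lambda_2(v)$. So $[h_1,P_2]-P_2\in\fg_1$ has zero component in $T^*$. By Proposition \ref{p.nil} (ii), $[h_1,P_2]=P_2$. The same relations hold with the indices exchanged. Proposition \ref{p.two} now contradicts \cB.
\end{proof}

\section{Cone structures and minimal rational curves}\label{s.vmrt}

\begin{proof}[Proof of Theorem \ref{t.1}]
The space $\BK_0$ is invariant under $\Aut(\hZ)$, so it defines a parallel subbundle of $\wedge^2T^*M\otimes{\rm End}(TM)$. Isotropy says that the curvature $R$ is a section of this subbundle. By the second Bianchi identity, $\nabla R$ then has values in $\BK_0^1$. This space is zero by Theorem \ref{t.main}.
\end{proof}

\begin{proposition}\label{p.iso}
A torsion-free principal connection on a $Z$-isotrivial cone structure is isotropic in each of the following cases.
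\begin{itemize}
\item[(a)] The centroid of $Z$ is trivial.
\item[(b)] The cone structure is the restriction of a VMRT-structure to an open subset.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\Phi$ be the endomorphism of $T$ induced by $w\mapsto R(z,w)z$. By \eqref{e.low}, $R(z,w)v\equiv\Phi w\cdot v\bmod T_z\hZ$. By \eqref{e.B}, this is symmetric in $v$ and $w$. So $\Phi$ lies in the centroid.

(b) The geodesics tangent to the cone structure form a characteristic conic connection (Theorem 1.2 of \cite{HL}). So do the minimal rational curves (Proposition 8 of \cite{HM04}). As $Z$ is not linear, such a connection is unique (Theorem 3.1.4 of \cite{HM99}). Thus the minimal rational curves are geodesics.

A general such curve $\gamma$ has normal bundle $\sO(1)^{p}\oplus\sO^{q}$, and $\sO(1)^{p}$ is the subbundle $T_{\gamma'}\widehat\sC/\C\gamma'$ (see \cite{Hw01}). This subbundle is parallel. Its sections come from deformations of $\gamma$, so they are Jacobi fields. Let $s$ be an affine parameter on $\gamma$ and $t(s)$ a projective one. In a parallel frame, the sections are $U(s)(a+t(s)a')$ with $a,a'\in\C^p$, where $U$ is an invertible matrix function. Hence $U''=\Phi U$ and $(tU)''=\Phi tU$. It follows that $2t'U'+t''U=0$. So $U$ is a scalar function times a constant matrix, and $\Phi$ is a scalar. By continuity this holds at all points of the cone structure.
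\end{proof}

\begin{proof}[Proof of Theorems \ref{t.2} and \ref{t.3}]
Under \textsf{(i)}--\textsf{(iii)}, the cone structure is torsion-free by Theorem 1.3 of \cite{HL}. Local symmetry follows from Proposition \ref{p.iso} and Theorem \ref{t.1}. A locally symmetric cone structure is locally homogeneous (Section 4 of \cite{HL}). Now let $b_2(X)=1$. The VMRT is smooth, irreducible and nonlinear. By the Cartan--Fubini type extension theorem of \cite{HM01}, each local automorphism of the VMRT-structure extends to an automorphism of $X$. So $\Aut(X)$ has an open orbit.
\end{proof}

To compare Theorem \ref{t.3} with Theorem 1.4 of \cite{HL}, we use a criterion for the centroid.

\begin{lemma}\label{l.centroid}
Let $Z_1\subset\BP N$ be the closure of the image of $[v]\mapsto[v^2]$. If $Z_1$ is nonlinear and has generically finite Gauss map, then the centroid of $Z$ is trivial.
\end{lemma}

\begin{proof}
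Let $\Phi$ be in the centroid and let $v$ be general. The affine tangent space of $Z_1$ at $v^2$ is $v\cdot T$. Since $\Phi v\cdot T\subset v\cdot T$, the vector $v\cdot\Phi v$ lies in the kernel of the second fundamental form of $Z_1$. So $v\cdot\Phi v=a(v)v^2$ for a rational function $a$. If $a$ were nonconstant, the components of $v^2$ would have a common factor, and $Z_1$ would be linear. So $a$ is constant, and polarizing gives $(\Phi-a)v\cdot w=0$ for all $v,w$. The Gauss map of the smooth nonlinear variety $Z$ is generically finite, so $\Phi=a$.
\end{proof}

\begin{example}\label{ex.hw}
By \cite{Liu}, a variety satisfying the hypotheses of Theorem 1.4 of \cite{HL} satisfies \cA, and it is ${\rm Gr}_\omega(2,6)$, $F_4/P_4$ or an adjoint variety not of type $\textsf{A}_1$ or $\textsf{C}_\ell$. The first two are hyperplane sections of Severi varieties, and $Z_1$ is a smooth quadric. For an adjoint variety, the contact grading shows that $Z_1$ is the closure of the graph of $v\mapsto v^2$ on the contact hyperplane $D\subset T$. The zero locus of this quadratic map is the variety of lines through the point. It is smooth and nondegenerate in $\BP D$, and different from $\BP D$, so it is not a cone. Hence the quadratic map has no kernel, and $Z_1$ has generically finite Gauss map. By Lemma \ref{l.centroid}, Theorem \ref{t.3} applies to all these varieties.
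\end{example}

\begin{example}\label{ex.segre}
Let $3\le k<m$. Let $V$ be the Lie algebra of traceless $m\times m$ matrices whose last $m-k$ rows vanish. Its elements of rank one form a smooth hyperplane section $Z$ of $\BP^{k-1}\times\BP^{m-1}$. The fibers of $Z\to\BP^{m-1}$ jump in dimension, so $Z$ is not homogeneous.

For general $x,y\in\check Z$ we have $T_x\hZ\cap T_y\hZ=\C[x,y]\neq0$. So $Z$ is secant-defective, and \cA\ holds. If $\p\beta=0$, then $\beta(x)y=\beta(y)x$ lies in this intersection. Thus $\beta(x)y=g(x,y)[x,y]$ for an antisymmetric rational function $g$ on $Z\times Z$. The bracket vanishes only in codimension at least two. So $g$ is constant, hence zero, and \cB\ holds.

Let $M$ be the group of matrices $\bigl(\begin{smallmatrix}A&B\\0&I\end{smallmatrix}\bigr)$ with $A\in{\rm SL}_k$. Its Lie algebra is $V$. Left translation of $Z$ defines a cone structure, which is preserved by the torsion-free connection $\nabla_xy=\frac12[x,y]$. The curvature $-\frac14\ad[x,y]$ is nonzero. By \cB, there is no other torsion-free connection, so the cone structure is not locally flat.

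This is a VMRT-structure. Indeed, $M$ is open in the hyperplane section $\det A=1$ of ${\rm Gr}(k,k+m)$, and $Z$ is the variety of lines through the identity. These lines avoid the singular locus, because $Z$ is a transversal hyperplane section of the Segre variety. They form a family of minimal rational curves on a resolution of singularities which is an isomorphism over the smooth locus.
\end{example}

\end{document}
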